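# One construction for the Cameron–Puleo saturation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron and Puleo proved a general lower bound on the saturation number of a graph. They showed that it is sharp, up to an additive constant, for threshold graphs, for disjoint unions of cliques, and for all graphs built from these by adding isolated and dominating vertices. We give a short, self-contained proof. A single construction, read off from one edge of the forbidden graph, proves sharpness for the whole class, with no induction and no structure theorem. The constructed graph avoids the forbidden graph by the pigeonhole principle.

## 1. Introduction

Graphs are finite and simple. We write $N(x)$, $N[x]$ and $d(x)$ for the open neighbourhood, closed neighbourhood and degree of a vertex $x$. A graph $G$ is *$H$-saturated* if it contains no copy of $H$, but adding any missing edge creates one. Throughout, $h=|V(H)|$ and $n\ge h$. The least number of edges in an $H$-saturated graph on $n$ vertices is $\operatorname{sat}(H,n)$.

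The *weight* of two distinct vertices of a graph, adjacent or not, is
$$\operatorname{wt}(xy)=\max\{d(x),d(y)\}+|N(x)\cap N(y)|.$$
Let $w(H)$ be the least weight of an edge of $H$, and call an edge *lightest* if it has this weight. For an edge $uv$ with $d(u)\le d(v)$, the weight equals $2|N(u)\cap N(v)|+|N(v)\setminus N(u)|$, which is the definition in [2]. The symmetric form appears, for edges, in [1].

Call $H$ *sat-sharp* if $\operatorname{sat}(H,n)=\frac{w(H)-1}{2}n+o(n)$, and *strongly sat-sharp* if the error is $O(1)$. As in [2], edgeless graphs count as strongly sat-sharp. A *threshold graph* is a graph whose vertices can be given real labels so that two vertices are adjacent exactly when their labels have nonnegative sum.

**Theorem** (Cameron and Puleo [2]).

**(a)** *If $H$ has an edge and $w=w(H)$, then*
$$\operatorname{sat}(H,n)\ge \frac{w-1}{2}\,n-\frac{w^2-4w+5}{2}.$$

**(b)** *Threshold graphs and disjoint unions of cliques are strongly sat-sharp. So are all graphs obtained from them by repeatedly adding isolated or dominating vertices.*

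**(c)** *Adding an isolated or dominating vertex to any (strongly) sat-sharp graph gives a (strongly) sat-sharp graph.*

### Previous work

Exact saturation numbers were found for cliques by Erdős, Hajnal and Moon [4] and for stars by Kászonyi and Tuza [7], who also proved a general linear upper bound. Faudree, Ferrara, Gould and Jacobson [5] treated certain unions of cliques and generalized friendship graphs. The theorem unifies these values up to an additive constant.

Since then, Buchanan and Rombach [1] have strengthened (a) for triangle-free graphs, and Qiu, Lu, Pan and Xu [9] have adapted its proof to rainbow saturation. Exact values are known in further special cases of (b); see [6, 8] and their references. The only earlier proof of the whole theorem that I know is the original one.

That proof obtains (b) by induction along a sequence of vertex additions. It uses:

- the Chvátal–Hammer structure theorem for threshold graphs;
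- a lemma on adding a dominating vertex to a saturated graph;
- three lemmas for the induction step, one of which needs its own construction;
- a separate construction for unions of cliques.

### What is new

We replace all of these steps in the proof of (b) by one construction (Section 3), applied once, at a lightest edge (Section 4). The new idea is that the construction has only just enough vertices of large degree to hold a certain set $X\subseteq V(H)$. Once $X$ is placed, there is nowhere to put one end of the edge. The degree inequalities needed for this follow directly from the minimality of the edge.

The construction has an explicit error term. It also proves sharpness for graphs not covered in [2] (Section 6).

For (a) we keep the idea in [2] of counting from a vertex of minimum degree. Giving weights to non-edges removes the case analysis of embeddings and leaves a one-line count. Part (c) is no longer needed for (b). We derive it in Section 5 from the same construction and a short proof of [2, Lemma 5]. No outside result is assumed.

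## 2. The lower bound

*Proof of (a).* Put $k=w-1$, and let $G$ be $H$-saturated with $n$ vertices and $m$ edges. Adding a missing edge $xy$ raises $\operatorname{wt}(xy)$ by exactly $1$ and makes $xy$ an edge of a copy of $H$. Weights do not increase on passing to a subgraph, so every non-edge of $G$ has weight at least $k$.

Let $x$ have minimum degree $\delta$ in $G$. We may assume $\delta\le k-1$, since otherwise $2m\ge kn$. Summing the weights of the non-edges at $x$ gives
$$k(n-1-\delta)\le\sum_{y\notin N[x]}\bigl(d(y)+|N(x)\cap N(y)|\bigr)\le\sum_{y\notin N[x]}d(y)+\sum_{z\in N(x)}\bigl(d(z)-1\bigr)=2m-2\delta .$$
Hence $kn-2m\le k+(k-2)\delta\le k+(k-2)(k-1)=w^2-4w+5$. (If $k=1$, the second inequality holds because $\delta=0$.) ∎

## 3. The construction

**Lemma.** *Let $uv$ be an edge of $H$. Put $S=N(u)\cap N(v)$, and let $R$ be the set of vertices outside $N[v]$ that have a neighbour outside $S$. Suppose that*

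1. *every vertex of $S\cup R$ has degree at least $d(v)$, and*
2. *no edge joins $R$ to $N[v]\setminus S$.*

*Then*
$$\operatorname{sat}(H,n)\le\frac{\operatorname{wt}(uv)-1}{2}\,n+\binom h2 .$$

*Proof.* In this proof $N$ and $d$ refer to $H$. Put
$$b=|S|,\qquad a=d(v)-b\ge1,\qquad X=S\cup R\cup\{v\}.$$
Let $G$ consist of a clique on $X$ and $n-|X|$ *new* vertices, each joined to all of $S$. Group the new vertices into disjoint *blocks* of size $a$, with fewer than $a$ left over, and make each block a clique.

*The graph $G$ contains no copy of $H$.* A new vertex has degree at most $a+b-1<d(v)$. By condition 1, an embedding of $H$ in $G$ must therefore map $X$ into $X$, and hence onto $X$. So it maps $u$ to a new vertex. But $u$ is adjacent to the $b+1$ vertices of $S\cup\{v\}\subseteq X$, while a new vertex has only $b$ neighbours in $X$.

*Adding a missing edge at a vertex of a block creates a copy of $H$.* Let $K_a^+$ denote $K_a$ with a pendant edge. The set $N[v]\setminus S$ has $a+1$ vertices, and the only neighbour of $u$ in it is $v$. So by condition 2 and the definition of $R$, the graph $H-S$ is, apart from isolated vertices, a subgraph of the disjoint union $K_a^+\cup K_{|R|}$.

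The block and the added edge form a $K_a^+$ that avoids $S$ and uses at most one vertex of the clique $R\cup\{v\}$. This gives $K_a^+\cup K_{|R|}$ outside $S$. Every vertex of $S$ is dominating in $G$, and $n\ge h$, so we obtain a copy of $H$.

Now add edges to $G$, without creating $H$, until it is $H$-saturated. No added edge meets a block. So the number of edges meeting blocks is at most
$$\Bigl(b+\frac{a-1}2\Bigr)n=\frac{d(v)+|S|-1}{2}\,n\le\frac{\operatorname{wt}(uv)-1}2\,n.$$
The other edges lie among the vertices outside the blocks, of which there are at most $|X|+a-1=d(v)+|R|<h$. ∎

Joining a clique to a disjoint union of cliques is a familiar source of saturated graphs [2, 4, 5, 7], and the greedy completion is standard. The point here is the choice of $X$, which lets one pigeonhole argument cover every case.

## 4. Sharpness

*Proof of (b).* We use only the following property of $H$.

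> **(P)** If $pq$ and $p'q'$ are edges with $p'\notin N[p]$ and $q'\notin N[q]$, then $N[p]=N[q]$ and $N[p']=N[q']$.

A threshold graph has no such pair of edges, since the four labels would have a sum that is both nonnegative and negative. (This observation goes back to [3].) In a disjoint union of cliques, the conclusion of (P) holds for all edges. Adding an isolated or dominating vertex preserves (P). Indeed, the added vertex cannot be one of $p,q,p',q'$, each of which has both a neighbour and a non-neighbour, and it is adjacent to all four or to none. So every graph in (b) satisfies (P).

Let $H$ satisfy (P), and let $uv$ be an edge with $d(u)\le d(v)$. Then $N[u]\subseteq N[v]$. Otherwise there would be vertices $x\in N[u]\setminus N[v]$ and $y\in N[v]\setminus N[u]$. Applying (P) to $ux$ and $yv$ would give $N[u]=N[x]$, although $v$ lies in only one of these sets. Hence every edge satisfies
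$$\operatorname{wt}(uv)=d(u)+d(v)-1.\tag{$*$}$$

Now take $uv$ lightest, so that it minimizes $d(u)+d(v)$. We check the conditions of the Lemma.

If $s\in S$, then $us$ is an edge, so $d(s)\ge d(v)$ by minimality.

Let $r\in R$, and let $t\notin S$ be any neighbour of $r$. Since $r\notin N[v]$ and $N[u]\subseteq N[v]$, the vertex $t$ is neither $u$ nor $v$. Thus $t\notin S\cup\{u,v\}=N[u]$. Applying (P) to $vu$ and $rt$ gives $N[v]=N[u]$ and $N[r]=N[t]$. So $t\notin N[v]$, which proves condition 2. Also
$$2d(r)=d(r)+d(t)\ge d(u)+d(v)=2d(v),$$
which completes condition 1. The Lemma and (a) show that $H$ is strongly sat-sharp. ∎

By $(*)$, every graph in (b) that has an edge satisfies
$$\operatorname{sat}(H,n)=\Bigl(\min_{uv\in E(H)}\frac{d(u)+d(v)}2-1\Bigr)n+O(1).$$
For the join of $K_\ell$ with $K_{p_1}\cup\dots\cup K_{p_j}$, where $\ell\ge 0$ and $2\le p_1\le\dots\le p_j$, this is $(p_1+\ell-2)n+O(1)$, as in [2].

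## 5. Closure for arbitrary sat-sharp graphs

*Proof of (c).* Adding an isolated vertex changes neither $w(H)$ nor, for $n>h$, the value $\operatorname{sat}(H,n)$.

Write $F^*$ for a graph $F$ with a dominating vertex added, and let $z$ be the added vertex of $H^*$. By (a), only an upper bound on $\operatorname{sat}(H^*,n)$ is needed. If $H^*$ has a lightest edge $uz$ with $u$ of degree $1$, the Lemma applies with $v=z$ and $S=R=\emptyset$. In this case $H^*$ is strongly sat-sharp whatever $H$ is.

Otherwise some lightest edge of $H^*$ lies in $H$, because $\operatorname{wt}(ut)\le\operatorname{wt}(uz)$ in $H^*$ for every edge $ut$ of $H$. Adding $z$ raises the weight of each edge of $H$ by $2$, so $w(H^*)=w(H)+2$.

Deleting any one vertex of $H^*$ leaves a graph containing $H$, since $z$ can replace a deleted vertex of $H$. Hence $H^*\subseteq G^*$ if and only if $H\subseteq G$. It follows that $G^*$ is $H^*$-saturated whenever $G$ is $H$-saturated. Thus
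$$\operatorname{sat}(H^*,n)\le n-1+\operatorname{sat}(H,n-1).$$
The right side is $\frac{w(H^*)-1}2n$ plus an error that is $o(n)$ if $H$ is sat-sharp and $O(1)$ if $H$ is strongly sat-sharp. ∎

## 6. A by-product

Cameron and Puleo conjectured that disjoint unions of (strongly) sat-sharp graphs are (strongly) sat-sharp. The Lemma asks nothing of the graph on $R$ beyond its degrees. It therefore gives a case of this conjecture, and in that case one of the two graphs need not be sat-sharp at all.

**Corollary.** *Let $H$ be a graph as in (b) with at least one edge, and let $F$ be any graph of minimum degree at least $w(H)$. Then the disjoint union $H\cup F$ is strongly sat-sharp.*

*Proof.* Take the lightest edge $uv$ of $H$ used in Section 4. Every edge of $F$ has weight at least $w(H)$, so $uv$ is lightest in $H\cup F$. The set $S$ is unchanged, and $R$ gains the vertices of $F$. These have degree at least $w(H)\ge d(v)$ and have no neighbours in $H$. So both conditions of the Lemma still hold, and (a) gives the matching lower bound. ∎
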